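\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{openqs}[theorem]{Open Questions}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\GT}{\mathrm{GT}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}

\title{Morasses, Kurepa trees and the gap-two transfer principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jensen's proof of the gap-two cardinal transfer theorem uses morasses, and the classical counterexample to it uses Kurepa trees. We show that morasses are not necessary for the transfer and, from optimal hypotheses, that Kurepa trees are not sufficient. Each of the following is consistent with GCH.
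\begin{enumerate}
\item $(\lambda^{++},\lambda)\to(\kappa^{++},\kappa)$ holds for all infinite $\kappa$ and $\lambda$, every successor cardinal carries a Kurepa tree, and no uncountable regular cardinal carries a morass.

We use a proper class of inaccessible cardinals. One inaccessible suffices for the transfers into $(\aleph_2,\aleph_0)$ with no $(\omega_1,1)$-morass.
\item All gap-two transfers into $(\aleph_2,\aleph_0)$ hold together with the weak Chang conjecture. Here we use a measurable cardinal.
\item There is a Kurepa tree and $(\aleph_3,\aleph_1)\to(\aleph_2,\aleph_0)$ fails.

We use one inaccessible cardinal, where Jensen used a Mahlo cardinal. This answers a question of Friedman and Golshani.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
A \emph{theory} is a countable first-order theory with a distinguished unary predicate $U$. A structure $M$ has \emph{type} $(\lambda,\kappa)$ if $|M|=\lambda$ and $|U^M|=\kappa$. We write $(\lambda^{++},\lambda)\to(\kappa^{++},\kappa)$ if every theory with a model of the first type has a model of the second. The \emph{gap-two conjecture} asserts this for all infinite $\kappa$ and $\lambda$.

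A theory is \emph{potentially gap-two} if in some set-generic extension it has a model of type $(\lambda^{++},\lambda)$ for some $\lambda$ with $2^\lambda=\lambda^+$. $\GT(\kappa)$ is the statement that every potentially gap-two theory has a model of type $(\kappa^{++},\kappa)$.
\end{definition}

Under GCH, $\GT(\kappa)$ implies every gap-two transfer into $(\kappa^{++},\kappa)$. We work with this stronger principle because it cannot hold merely for lack of models to transfer.

Jensen introduced morasses in order to prove the following; see \cite[Chapter VIII]{Devlin}.

\begin{theorem}[Jensen]\label{jensen}
The gap-two conjecture holds in $L$. If GCH holds and there is an $(\omega_1,1)$-morass, then $(\lambda^{++},\lambda)\to(\aleph_2,\aleph_0)$ for all infinite $\lambda$.
\end{theorem}

In the other direction we have the following; see \cite[Theorem 7.2.13]{CK} and \cite{Silver}.

\begin{theorem}[Vaught, Silver]\label{silver}~
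\begin{enumerate}
\item There is a sentence which, for each infinite $\kappa$, has a model of type $(\kappa^{++},\kappa)$ if and only if there is a $\kappa^+$-Kurepa tree.
\item If $\theta>\kappa$ is inaccessible, then $\Col(\kappa^+,{<}\theta)$ forces that there is no $\kappa^+$-Kurepa tree.
\end{enumerate}
\end{theorem}

Kurepa trees can be forced, so $\GT(\kappa)$ yields a $\kappa^+$-Kurepa tree. The transfer thus lies between two combinatorial principles, and one wants to know whether it reduces to either.

The first problem is the converse of Theorem \ref{jensen}: does the gap-two transfer require a morass? Shelah and Stanley \cite{ShelahStanley} and Velleman \cite{VellemanMDF} showed that the existence of a morass is equivalent to certain forcing axioms, so some of its consequences do give it back. Others do not. Komj\'ath \cite{Komjath} obtained Silver's principle $W$ and a quagmire in a model with no morass. We are not aware of an earlier answer for the transfer itself. We show that it needs no morass at any cardinal.

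The second problem concerns Kurepa trees. Starting from a Mahlo cardinal, Jensen \cite{JensenRemarks} made the transfer fail in the presence of a Kurepa tree; his argument is sketched in \cite{GM}. Friedman and Golshani \cite[Section 4]{FG} asked whether an inaccessible cardinal is enough. We show that it is.

\begin{theorem}\label{main}
Each of the following is consistent with ZFC$\,+\,$GCH, relative to the hypothesis in brackets.
\begin{enumerate}
\item $\GT(\aleph_0)$ holds and there is no $(\omega_1,1)$-morass. \textup{[An inaccessible.]}
\item $\GT(\kappa)$ holds for every infinite $\kappa$, and there is no $(\mu,1)$-morass for any uncountable regular $\mu$. \textup{[A proper class of inaccessibles.]}
\item $\GT(\aleph_0)$ and the weak Chang conjecture hold. \textup{[A measurable.]}
\item There is a Kurepa tree and $(\aleph_3,\aleph_1)\not\to(\aleph_2,\aleph_0)$. \textup{[An inaccessible.]}
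\end{enumerate}
\end{theorem}

The hypotheses in (1), (2) and (4) are optimal; see Remarks \ref{optimal}.

For (1)--(3) we force the two-cardinal models directly, using small models as conditions. The model theory adapts classical tools: Jensen's splitting lemma \cite{Devlin}, Vaught's homogeneous models and Chang's $U$-saturated models \cite{CK,Chang}, and the chains of saturated models used for the gap-one theorem at singular cardinals \cite{JensenFine}. Amalgamating conditions over a common initial segment is familiar from \cite{ShelahStanley,VellemanMDF}. The new ingredient is the index set. We replace the ordinal $\kappa^{++}$ by a linear order whose initial segments of cofinality $\kappa^+$ are all isomorphic. A first-order theory does not notice the change. A morass does, because the isomorphisms move copies of all its branches into a single small subextension, where Silver's theorem applies.

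Section \ref{models} contains the combinatorics and the model theory. The forcing constructions are in Section \ref{consistency}.

\section{Kurepa Trees and Two-Cardinal Models}\label{models}

\begin{definition}
Let $\mu$ be uncountable and regular. A \emph{$\mu$-tree} is a set $S\subseteq{}^{<\mu}\mu$, closed under initial segments, whose levels have size less than $\mu$. Its \emph{branches} are the $f\in{}^\mu\mu$ all of whose proper initial segments are in $S$. It is \emph{Kurepa} if it has more than $\mu$ branches.

Write $f<^*g$ if $f(i)<g(i)$ for all sufficiently large $i<\mu$. The tree $S$ is \emph{long} if for every $\eta<\mu^+$ it has a $<^*$-increasing sequence of branches of length $\eta$.
\end{definition}

The next lemma is all that we need about morasses.

\begin{lemma}\label{long}
Every long $\mu$-tree is Kurepa. If there is a $(\mu,1)$-morass, then there is a long $\mu$-tree.
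\end{lemma}

\begin{proof}
The relation $<^*$ is well-founded. On a set of at most $\mu$ branches its ranks are bounded below $\mu^+$, so the lengths of increasing sequences are bounded as well.

By Velleman \cite{VellemanSimplified}, a $(\mu,1)$-morass yields a simplified one. This provides ordinals $\rho_i<\mu$ for $i<\mu$, the ordinal $\rho_\mu=\mu^+$, and sets $F_{ij}$ of increasing maps $\rho_i\to\rho_j$ for $i<j\le\mu$, such that:
\begin{itemize}
\item[(a)] $F_{ik}=\{g\circ h: g\in F_{jk},\ h\in F_{ij}\}$ for $i<j<k$;
\item[(b)] any two ordinals below $\mu^+$ lie in the range of one member of $\bigcup_{i<\mu}F_{i\mu}$;
\item[(c)] if $g,g'\in F_{ij}$ and $g(\nu)=g'(\nu')$, then $\nu=\nu'$.
\end{itemize}
For $\xi<\mu^+$, let $f_\xi(i)=\nu$ if $g(\nu)=\xi$ for some $g\in F_{i\mu}$, and let $f_\xi(i)=0$ if there is no such $\nu$. This is well defined by (c), and the sequence of the $f_\xi$ is $<^*$-increasing by (a) and (b).

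Fix $j<\mu$. Suppose $\xi=g(\nu)$ with $g\in F_{j\mu}$, and let $i<j$. By (a) and (c), some member of $F_{i\mu}$ sends $\nu'$ to $\xi$ exactly when some member of $F_{ij}$ sends $\nu'$ to $\nu$. So $\nu$ determines $f_\xi\restriction j$. If there is no such $g$, then $f_\xi\restriction j$ is identically $0$ by (a). Hence the initial segments of the $f_\xi$ form a long $\mu$-tree.
\end{proof}

We now describe the sentence $\psi$ that will witness Theorem \ref{main}(4). It adds an ordering requirement to the sentence of Theorem \ref{silver}(1). The bounding of cardinalities by surjections, and the extraction of a tree from ill-founded levels, are as in \cite[Section 2]{SS}. The sentence says:
\begin{itemize}
\item $<$ linearly orders the universe, and $I$ is a nonempty initial segment with no last element;
\item for $i\in I$, the function $F(i,\cdot)$ maps $U$ onto $\{j:j\le i\}$, and for every $x$, the function $F'(x,\cdot)$ maps $I$ onto $\{y:y\le x\}$;
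\item $n(x,i)\in U$ for $i\in I$, and $n(x,i)=n(y,i)$ implies $n(x,j)=n(y,j)$ for all $j<i$;
\item for $i\in I$, the relation $\lhd_i$ is a strict linear order on $U$;
\item if $x<y$, then $n(x,i)\lhd_i n(y,i)$ for all sufficiently large $i\in I$.
\end{itemize}

\begin{lemma}\label{psi}~
\begin{enumerate}
\item If some $\lambda^+$-tree has a $<^*$-increasing sequence of branches of length $\lambda^{++}$, then $\psi$ has a model of type $(\lambda^{++},\lambda)$.
\item If $\psi$ has a model of type $(\aleph_2,\aleph_0)$, then there are an $\omega_1$-tree $S\subseteq{}^{<\omega_1}\omega$, strict linear orders $\lhd_\nu$ on $\omega$ for $\nu<\omega_1$, and branches $f_\xi$ of $S$ for $\xi<\omega_2$, such that $\xi<\eta$ implies $f_\xi(\nu)\lhd_\nu f_\eta(\nu)$ for all sufficiently large $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $\langle f_\xi:\xi<\lambda^{++}\rangle$ be the sequence. Take the universe $\lambda^{++}$, with $I=\lambda^+$ and $U=\lambda$. Code level $i+1$ of the tree injectively into $\lambda$, and let $n(\xi,i)$ be the code of $f_\xi\restriction(i+1)$. Choose $\lhd_i$ so that a node with a smaller last value has a smaller code.

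For (2), the surjections show that proper initial segments of $I$ are countable and that proper initial segments of the universe have size at most $|I|$. Hence $I$ has size $\aleph_1$ and an increasing cofinal sequence $\langle i_\nu:\nu<\omega_1\rangle$, and the universe has an increasing sequence $\langle x_\xi:\xi<\omega_2\rangle$. Identify $U$ with $\omega$, let $f_\xi(\nu)=n(x_\xi,i_\nu)$, and use the orders $\lhd_{i_\nu}$. Since $f_\xi(\nu)$ determines $f_\xi\restriction\nu$, the tree generated by the $f_\xi$ has countable levels.
\end{proof}

\subsection{Splitting and Chains of Models}

Fix a countable recursive vocabulary $\tau$ that contains $U$, $<$, a binary relation $R$, and infinitely many relation and function symbols of every arity.

\begin{definition}
A \emph{splitting theory} is a complete theory $\Theta$ of a structure $(C,B,\sigma,e)$ such that:
\begin{enumerate}
\item $C$ is a $\tau$-structure with built-in Skolem functions, linearly ordered by $<$;
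\item $U$ is infinite, and every finite subset of $U$ is $\{x:R(x,u)\}$ for some $u\in U$;
\item $B\prec C$, $e\in B$, and $U\subseteq\{b\in B:b<e\}$;
\item $\sigma$ embeds $B$ elementarily into $C$, fixes every $b\in B$ below $e$, and sends $e$ above all of $B$.
\end{enumerate}
\end{definition}

Once the Skolem functions are named, these requirements form a set of first-order sentences. The next lemma is essentially Jensen's.

\begin{lemma}\label{splitexists}
Up to renaming symbols, every potentially gap-two theory $T$ is contained in a splitting theory.
\end{lemma}

\begin{proof}
Add $<$, $R$, dummy symbols and Skolem functions to the vocabulary of $T$, and rename it as $\tau$. We must show that $T$ is consistent with (1)--(4). Consistency is absolute, so we may assume that $2^\lambda=\lambda^+$ and that $T$ has a model $C$ with universe $\lambda^{++}$ and $U=\lambda$. Expand $C$ to satisfy (1) and (2), with the usual order.

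For $\alpha<\lambda^{++}$ of cofinality $\lambda^+$, let $B_\alpha$ be the Skolem hull of $\lambda\cup\{\alpha\}$. Then $B_\alpha\cap\alpha$ is bounded in $\alpha$. By Fodor's lemma and $(\lambda^+)^\lambda=\lambda^+$, there are $\lambda^{++}$ many $\alpha$ with the same set $r=B_\alpha\cap\alpha$ and the same type over $r$. Choose two of them, $\alpha$ and $\alpha'>\sup B_\alpha$. Let $B=B_\alpha$ and $e=\alpha$, and let $\sigma$ be the isomorphism $B_\alpha\to B_{\alpha'}$ that fixes $r$ pointwise and sends $\alpha$ to $\alpha'$.
\end{proof}

For the rest of this section, fix a splitting theory $\Theta$ and an infinite cardinal $\kappa$ below which GCH holds. We define a class $\M_\Theta$ of models of size $\kappa$ of the $\tau$-part of $\Theta$, in each of which $U=\kappa$.

Suppose first that $\kappa=\aleph_0$. Fix a countable recursively saturated model $(C,B,\sigma,e)$ of $\Theta$, and let $\M_\Theta$ consist of the copies of $B$ in which $U=\omega$. An \emph{embedding} is an elementary embedding that is the identity on $\omega$.

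Suppose next that $\kappa>\aleph_0$. If $\kappa$ is regular, let $Z=\{0\}$ and $\kappa_0=\kappa$. If $\kappa$ is singular, let $Z=\cf(\kappa)$ and fix uncountable successor cardinals $\kappa_\zeta$ for $\zeta\in Z$, cofinal in $\kappa$, with $\kappa_\zeta>\sup_{\eta<\zeta}\kappa_\eta$. A \emph{tower} is a structure $M$ together with an elementary chain $\langle M^\zeta:\zeta\in Z\rangle$ whose union is $M$, where $M^\zeta$ is saturated of size $\kappa_\zeta$. By GCH below $\kappa$, every theory with infinite models has a tower. Let $\M_\Theta$ consist of the towers for the $\tau$-part of $\Theta$ in which $U^{M^\zeta}=\kappa_\zeta$ for every $\zeta$. An \emph{embedding} $f:M\to N$ is an elementary embedding that is the identity on $\kappa$ and satisfies $f[M^\zeta]\subseteq N^\zeta$ for all sufficiently large $\zeta\in Z$.

In both cases, write $M\sqsubseteq N$ if the inclusion is an embedding. Let $E(M)$ be the set of elements of $M$ that realize the $\tau$-type of $e$. This set is nonempty, and embeddings preserve it.

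\begin{lemma}\label{split}
If $M\in\M_\Theta$ and $a\in E(M)$, then there are $N\in\M_\Theta$ and embeddings $f,g:M\to N$ that agree below $a$, such that $g(a)$ is above the range of $f$.
\end{lemma}

\begin{proof}
Let $\kappa=\aleph_0$. The structures $B$ and $C$ are recursively saturated, hence $\omega$-homogeneous. They realize the same types, since for $\bar c\in C$ the requirement that $\bar x\in B$ have the $\tau$-type of $\bar c$ is a recursive type. So $C\cong B$. By homogeneity we may identify $(M,a)$ with $(B,e)$. Take $N=C$, with $f$ the inclusion and $g=\sigma$.

Let $\kappa>\aleph_0$, and choose $\zeta_0$ with $a\in M^{\zeta_0}$. Take a tower $(C,B,\sigma,e)$ for $\Theta$, with levels $C^\zeta$. Each $B\cap C^\zeta$ is a saturated $\tau$-structure of size $\kappa_\zeta$. By back-and-forth and recursion on $\zeta\ge\zeta_0$, there is an isomorphism $(B,e)\cong(M,a)$ that maps $B\cap C^\zeta$ onto $M^\zeta$ for all $\zeta\geq\zeta_0$. Identify the two structures. Let $N^\zeta$ be the $\tau$-reduct of $C^\zeta$ for $\zeta\ge\zeta_0$, and let $N^\zeta=M^\zeta$ for $\zeta<\zeta_0$. Again the inclusion and $\sigma$ are as required.
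\end{proof}

A structure of size $\nu$ is \emph{$U$-saturated} if it realizes every $1$-type over fewer than $\nu$ parameters that contains the formula $U(x)$. We recall Chang's lemma \cite{Chang} with its proof.

\begin{lemma}[Chang]\label{chang}
Let $\nu$ be uncountable and regular, and let $\delta\le\nu$ be a limit ordinal. Let $\langle N_i:i<\delta\rangle$ be an elementary chain of saturated models of size $\nu$ of the $\tau$-part of $\Theta$, all with the same $U$. Then the union $N$ is $U$-saturated.
\end{lemma}

\begin{proof}
This is clear if $\delta=\nu$, so let $\delta<\nu$. Let $\Sigma(x)$ be a type of size less than $\nu$ containing $U(x)$, and let $\Sigma_i$ be its part over $N_i$. Choose $a_i\in U$ realizing $\Sigma_i$. Since finite subsets of $U$ are coded and $N_i$ is saturated, there is $u_i\in U$ such that $R(a_j,u_i)$ holds for all $j\ge i$, and every $x$ with $R(x,u_i)$ satisfies each formula of $\Sigma_i$. The set $\{R(x,u_i):i<\delta\}$ is finitely satisfiable and has its parameters in $N_0$. Any element of $N_0$ that realizes it also realizes $\Sigma$.
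\end{proof}

Consider the following game on $\M_\Theta$. Player I chooses $M_0$. For each $i<\kappa$, Player I chooses $N_i\sqsupseteq M_i$, and Player II answers with $M_{i+1}\sqsupseteq N_i$. At each limit $\delta\le\kappa$, Player II must choose $M_\delta$ with $M_i\sqsubseteq M_\delta$ for all $i<\delta$. She wins if she can always move.

\begin{lemma}\label{game}
Player II has a winning strategy.
\end{lemma}

\begin{proof}
If $\kappa=\aleph_0$, she plays $M_{i+1}=N_i$ and takes the union at $\omega$. The union is countable and $\omega$-homogeneous, and it realizes the same types as $B$. So it is a copy of $B$.

If $\kappa>\aleph_0$, she maintains the following for all $i<j$ and \emph{all} $\zeta\in Z$:
\[
M_i^\zeta\prec M_j^\zeta,\qquad\text{and}\qquad M_i^\zeta=M_j^\zeta\ \text{ if }\kappa_\zeta\le i.
\]
Given $N_i$, she chooses $\zeta_0$ such that $\kappa_{\zeta_0}>i$ and $M_i^\zeta\subseteq N_i^\zeta$ for all $\zeta\ge\zeta_0$. She lets $M_{i+1}^\zeta$ be $M_i^\zeta$ for $\zeta<\zeta_0$ and $N_i^\zeta$ for $\zeta\ge\zeta_0$.

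At a limit $\delta\le\kappa$, let $D^\zeta=\bigcup_{i<\delta}M_i^\zeta$. If $\kappa_\zeta<\delta$, this chain is eventually constant, so $D^\zeta$ is saturated. Otherwise $D^\zeta$ is $U$-saturated by Lemma \ref{chang}. In either case it has size $\kappa_\zeta$.

Fix any $M\in\M_\Theta$. By recursion on $\zeta$, build an increasing sequence of elementary embeddings $h_\zeta:D^\zeta\to M^\zeta$ that map $U$ onto $U$ and are surjective when $\kappa_\zeta<\delta$. At stage $\zeta$ the earlier maps have a union of size less than $\kappa_\zeta$, which we extend by back-and-forth. The forth steps use the saturation of $M^\zeta$. The back steps use the saturation of $D^\zeta$ if $\kappa_\zeta<\delta$; otherwise they are taken only for elements of $U$, and use $U$-saturation. Rename the elements of $M$ so that $\bigcup_\zeta h_\zeta$ is an inclusion. The resulting tower is $M_\delta$.
\end{proof}

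\section{Consistency Results}\label{consistency}

A forcing is \emph{$(\kappa+1)$-strategically closed} if the player who moves at even stages, including limits, has a winning strategy in the usual game of building a descending sequence of length $\kappa+1$. Such a forcing adds no $\kappa$-sequences of ordinals. The property is preserved by products with supports of size at most $\kappa$ and by full-support iterations; see \cite{Cummings}.

The \emph{weak Chang conjecture} says that there is no $f:\omega_1\to\omega_1$ with the following property: for every $0<\eta<\omega_2$ there are a surjection $\pi:\omega_1\to\eta$ and a club of $i$ for which $\pi[i]$ has order type less than $f(i)$. It follows from Chang's conjecture; see \cite{DK}.

Parts (1)--(3) of Theorem \ref{main} come from the following one-step result.

\begin{theorem}\label{local}
Let $\kappa$ be infinite, suppose that $2^\nu=\nu^+$ for all infinite $\nu\le\kappa$, and let $\theta>\kappa$ be inaccessible. There is a $(\kappa+1)$-strategically closed, $\theta$-cc forcing $\QQ(\kappa,\theta)$ of size $\theta$ which forces that $\theta=\kappa^{++}=2^{\kappa^+}$ and that:
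\begin{enumerate}
\item the $\tau$-part of every splitting theory has a model of type $(\kappa^{++},\kappa)$;
\item there is no long $\kappa^+$-tree.
\end{enumerate}
If $\kappa=\aleph_0$ and $\theta$ is measurable, it also forces the weak Chang conjecture.
\end{theorem}

Let $\mu=\kappa^+$, and let $H$ be generic for $\Col(\mu,{<}\theta)$ over $V$. The forcing $\QQ(\kappa,\theta)$ will be $\Col(\mu,{<}\theta)$ followed by a forcing $\PP$. We define and analyze $\PP$ in $V[H]$, where $\theta=\mu^+$ and $2^\kappa=\mu$. The choices made in defining the classes $\M_\Theta$ are made in $V$.

Let $J$ be the set of sequences $t=\langle t(n):n<\omega\rangle$ of ordinals such that $t(0)<\theta$, $t(n)<\mu$ for $n>0$, and $t(n)=0$ for all but finitely many $n$. Order $J$ lexicographically. For $\alpha\le\theta$ let $J_\alpha=\{t\in J:t(0)<\alpha\}$.

\begin{lemma}\label{homog}
If $\alpha,\alpha'<\theta$ have cofinality $\mu$ and $\beta<\alpha,\alpha'$, then there is an order isomorphism $J_\alpha\to J_{\alpha'}$ that is the identity on $J_\beta$.
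\end{lemma}

\begin{proof}
Let $\Lambda=J_1$, and write $\Lambda\cdot\rho$ for the sum of $\rho$ copies of $\Lambda$. Splitting $\Lambda$ according to $t(1)$ shows that $\Lambda\cong\Lambda\cdot\mu$. For $\nu<\mu$ it follows that $\Lambda\cdot\nu+\Lambda\cong\Lambda\cdot(\nu+\mu)\cong\Lambda$. Also $\Lambda\cdot\mu+\Lambda\cong\Lambda+\Lambda\cong\Lambda$.

We show by induction on $0<\rho<\mu^+$ that $\Lambda\cdot\rho\cong\Lambda\cdot\cf(\rho)$, where a successor has cofinality $1$. The successor case follows from the preceding computation. A limit $\rho$ is the sum of $\cf(\rho)$ successor ordinals less than $\rho$, and each of them contributes a copy of $\Lambda$.

Now $J_\alpha\setminus J_\beta\cong\Lambda\cdot\rho$ for some $\rho$ of cofinality $\mu$, so $J_\alpha\setminus J_\beta\cong\Lambda$. The same holds for $\alpha'$.
\end{proof}

A set $s\subseteq J$ is \emph{anchored} if for each $x\in J$ the set $\{y\in s:y\ge x\}$ is empty or has a least element. Finite unions of anchored sets are anchored. The \emph{truncation} of $t$ at $n$ is obtained by changing $t(k)$ to $0$ for all $k\ge n$. A set is \emph{closed} if it contains all truncations of its members. Arbitrary unions of closed sets are closed. Being anchored is invariant under the maps of Lemma \ref{homog}, while being closed survives limit stages.

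\begin{lemma}\label{closed}
Every closed set $s$ is anchored.
\end{lemma}

\begin{proof}
Suppose that $x\notin s$ and that $Y=\{y\in s:y>x\}$ is nonempty. For $y\in Y$, let $n(y)$ be the first place where $y$ differs from $x$. Choose $m$ with $x(k)=0$ for all $k\ge m$. Then $n(y)<m$, since otherwise $x$ would be a truncation of $y$. Choose $y\in Y$ with $n=n(y)$ maximal and, subject to this, with $y(n)$ minimal. The truncation of $y$ at $n+1$ is the least element of $Y$.
\end{proof}

\begin{definition}
Let $\Theta$ be a splitting theory and $\alpha\le\theta$. Apart from a trivial greatest element, the conditions of $\PP^\Theta_\alpha$ are the pairs $(M,c)$ such that:
\begin{itemize}
\item $M\in\M_\Theta$, and the universe of $M$ is a subset of $\mu$;
\item $c$ is a strictly increasing map into $E(M)$, whose domain is an anchored subset of $J_\alpha$ of size at most $\kappa$.
\end{itemize}
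We let $(N,d)\le(M,c)$ if there is an embedding $f:M\to N$ with $f\circ c\subseteq d$.

Let $\PP_\alpha$ be the product of the $\PP^\Theta_\alpha$ over all splitting theories $\Theta$, with supports of size at most $\kappa$. Let $\PP=\PP_\theta$.
\end{definition}

There are at most $2^{\aleph_0}\le\mu$ splitting theories, so $|\PP_\alpha|\le\mu$ for $\alpha<\theta$. Since $V$ and $V[H]$ have the same $\kappa$-sequences of ordinals, the same definition produces $\PP_\alpha$ in $V$. There it has size less than $\theta$ when $\alpha<\theta$.

We will freely replace a condition by an isomorphic copy, so that a given embedding becomes an inclusion.

\begin{lemma}\label{dense}
Let $(M,c)\in\PP^\Theta_\theta$ have domain $s$, and let $t\subseteq J$ be closed and of size at most $\kappa$. Then $(M,c)$ has an extension with domain $s\cup t$.
\end{lemma}

\begin{proof}
We first add one point $j\notin s$. If $s$ has an element above $j$, let $j^+$ be the least one, and apply Lemma \ref{split} to $a=c(j^+)$. Put $d=(g\circ c)\cup\{(j,f(a))\}$. For $i\in s$ below $j$ we have $g(c(i))=f(c(i))<f(a)$, and also $f(a)<g(a)$. So $d$ is increasing, and $(N,d)\le(M,c)$ via $g$. If $j$ is above all of $s$, apply Lemma \ref{split} to any $a\in E(M)$, and put $d=(f\circ c)\cup\{(j,g(a))\}$.

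Now enumerate $t$ in order type at most $\kappa$, listing each element after its finitely many proper truncations. Every initial segment $t'$ of the enumeration is closed, so $s\cup t'$ is anchored. Add the points one at a time, treating each step as a move of Player I against the strategy of Lemma \ref{game}. At limit stages the strategy supplies the model, and we take the union of the maps.
\end{proof}

\begin{lemma}\label{strat}
$\PP$ is $(\kappa+1)$-strategically closed.
\end{lemma}

\begin{proof}
It suffices to treat $\PP^\Theta_\theta$. Given the opponent's condition, use Lemma \ref{dense} to extend it to one with closed domain. Pass to a copy whose model and map extend those of our previous move, and answer with the model prescribed by Lemma \ref{game}. At a limit stage, use the model prescribed by Lemma \ref{game} and the union of the maps. The domain of this union is closed, hence anchored.
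\end{proof}

\begin{lemma}\label{complete}
If $\alpha<\theta$ has cofinality $\mu$, then $\PP_\alpha$ is a complete suborder of $\PP$. Moreover, $\PP$ is $\theta$-cc.
\end{lemma}

\begin{proof}
If two conditions of $\PP_\alpha$ have a common extension in $\PP$, restricting its maps to $J_\alpha$ gives one in $\PP_\alpha$. It remains to find reductions, and we may do this in each factor separately.

Let $p=(M,c)\in\PP^\Theta_\theta$ have domain $s$. Put $s_0=s\cap J_\alpha$ and $s_1=s\setminus J_\alpha$. We may assume $s_1\ne\emptyset$. Since $s$ is anchored and $J\setminus J_\alpha$ has a least element, $s_1$ has a least element $j_0$. Choose $\beta<\alpha$ with $s_0\subseteq J_\beta$, and $\alpha'>\alpha$ of cofinality $\mu$ with $s\subseteq J_{\alpha'}$. Let $\iota:J_{\alpha'}\to J_\alpha$ be an isomorphism that is the identity on $J_\beta$. Then $r=(M,c\circ\iota^{-1})$ belongs to $\PP^\Theta_\alpha$.

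Suppose that $q=(N,d)\le r$ in $\PP^\Theta_\alpha$, via $h:M\to N$. We show that $q$ is compatible with $p$. Apply Lemma \ref{split} to $N$ and $a=h(c(j_0))$, obtaining $f,g:N\to N'$. Put
\[
d'=(f\circ d)\cup\bigl(g\circ h\circ(c\restriction s_1)\bigr).
\]
We have $s_0\subseteq\dom(d)$, so $\dom(d')=\dom(d)\cup s$ is anchored. The map $d'$ is increasing, because its values on $s_1$ are at least $g(a)$, which is above the range of $f$. Clearly $(N',d')\le q$ via $f$. For $j\in s_0$ we have $d(j)=h(c(j))<a$, and therefore $d'(j)=f(d(j))=g(h(c(j)))$. Hence $(N',d')\le p$ via $g\circ h$. So $r$ is a reduction of $p$.

Now let $A$ be a maximal antichain of $\PP$. Each $\PP_\beta$ with $\beta<\theta$ has size at most $\mu$, and $\PP_\alpha=\bigcup_{\beta<\alpha}\PP_\beta$ whenever $\cf(\alpha)=\mu$. So there is $\alpha<\theta$ of cofinality $\mu$ such that every member of $\PP_\alpha$ is compatible with a member of $A\cap\PP_\alpha$. Then $A\cap\PP_\alpha$ is maximal in $\PP_\alpha$, hence in $\PP$. Thus $A\subseteq\PP_\alpha$.
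\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $\QQ(\kappa,\theta)=\Col(\mu,{<}\theta)\times\PP$. Lemmas \ref{strat} and \ref{complete} give its closure and chain condition, and the cardinal arithmetic follows by counting nice names. Let $G$ be $\PP$-generic over $V[H]$, and write $G_\alpha=G\cap\PP_\alpha$.

For (1), fix $\Theta$, and add to $\tau$ a constant for each $\xi<\kappa$ and each $j\in J$. A condition $(M,c)$ interprets $\xi$ as itself and $j\in\dom(c)$ as $c(j)$. Let $\Delta$ be the set of sentences that are true in some condition in the $\Theta$-coordinate of $G$. This set is consistent because embeddings are elementary, and it is complete by Lemma \ref{dense}. In a model of $\Delta$, the constants generate an elementary substructure $A$. The constants are pairwise distinct within each of the two families, so $|A|=\theta$. If a closed term denotes an element of $U^A$, then in some condition of $G$ its value is an ordinal $\xi<\kappa$, and this equation is in $\Delta$. So $U^A$ consists exactly of the constants $\xi<\kappa$, and $A$ has type $(\kappa^{++},\kappa)$.

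The remaining assertions depend on the following claim. Note that $H(\mu)$ has size $\mu$ and is the same in $V$ and $V[H][G]$.

\begin{claim}\label{reflect}
Let $X\subseteq H(\mu)$ be in $V[H][G]$, and let $\varphi$ be a $\Sigma_1$ formula such that $V[H][G]\models\forall\eta<\theta\ \varphi(X,\eta,\mu)$. Then there is $\beta<\theta$ of cofinality $\mu$ such that $V[H][G_\beta]$ contains $X$ and satisfies the same statement.
\end{claim}

\begin{proof}
Work in $V[H]$. By the chain condition there are $\gamma<\theta$ of cofinality $\mu$, a $\PP_\gamma$-name $\dot X$ for $X$, and $p\in G_\gamma$ that forces the statement in $\PP$. Let $\beta=\gamma+\mu$, and fix $\eta<\theta$.

The condition $p$ forces that $\varphi(\dot X,\eta,\mu)$ has a witness of hereditary size at most $\mu$. Choose a nice name for a subset of $\mu$ that codes such a witness. It is a $\PP_\alpha$-name for some $\alpha>\gamma$ of cofinality $\mu$. Since $\PP_\alpha$ is a complete suborder, $p$ forces $\varphi(\dot X,\eta,\mu)$ in $\PP_\alpha$.

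By Lemma \ref{homog} there is an order isomorphism $J_\alpha\to J_\beta$ that is the identity on $J_\gamma$. It preserves anchored sets, so it induces an isomorphism $\PP_\alpha\to\PP_\beta$ that is the identity on $\PP_\gamma$. This isomorphism fixes $p$ and $\dot X$. Hence $p$ forces $\varphi(\dot X,\eta,\mu)$ in $\PP_\beta$. As $\beta$ does not depend on $\eta$, the claim follows.
\end{proof}

Consider any model $W=V[H][G_\beta]$ as in the claim. Since $\PP_\beta\in V$, the product lemma gives $W=V[G_\beta][H]$. In $V[G_\beta]$ the cardinal $\theta$ is still inaccessible, and there are no new $\kappa$-sequences of ordinals. So $W$ is an extension of $V[G_\beta]$ by its own $\Col(\mu,{<}\theta)$. By Theorem \ref{silver}(2), $W$ has no $\mu$-Kurepa tree.

Suppose that $S$ is a long $\mu$-tree in $V[H][G]$. The existence of a $<^*$-increasing $\eta$-sequence of branches of $S$ is $\Sigma_1$ in $S$, $\eta$ and $\mu$. By Claim \ref{reflect}, $S$ is long in some such $W$, and by Lemma \ref{long} it is Kurepa there. This contradiction proves (2).

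Finally, let $\kappa=\aleph_0$ and let $\theta$ be measurable. By Claim \ref{reflect}, a counterexample to the weak Chang conjecture in $V[H][G]$ would be a counterexample in some such $W$. But $\theta$ is measurable in $V[G_\beta]$, and the L\'evy collapse of a measurable cardinal to $\omega_2$ forces Chang's conjecture (see \cite[Chapter XII]{ShelahPIF}). So $W$ has no counterexample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts (1) and (3)]
Force with $\QQ(\aleph_0,\theta)$ over a model of GCH in which $\theta$ is inaccessible, or measurable for (3). GCH is preserved, and no reals are added, so there are no new splitting theories. By Lemma \ref{splitexists} and Theorem \ref{local}(1), $\GT(\aleph_0)$ holds. By Lemma \ref{long} and Theorem \ref{local}(2), there is no $(\omega_1,1)$-morass.
\end{proof}

In particular, Theorem \ref{silver}(1) has no analogue for morasses.

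\begin{corollary}
If an inaccessible cardinal is consistent, then there is no first-order sentence for which ZFC$\,+\,$GCH proves that it has a model of type $(\aleph_2,\aleph_0)$ exactly when there is an $(\omega_1,1)$-morass.
\end{corollary}

\begin{proof}
Such a sentence would have a model of type $(\aleph_2,\aleph_0)$ in $L$, and would therefore belong to a splitting theory. It would then have a model of that type after forcing with $\QQ(\aleph_0,\theta)$ over $L$, where there is no morass.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part (2)]
Pass to $L$, and cut off the universe at the first inaccessible limit of inaccessibles, if there is one. We may thus assume that GCH holds and that the inaccessible cardinals form an increasing sequence $\langle\theta_i:i\in\mathrm{Ord}\rangle$ with $\sup_{j<i}\theta_j<\theta_i$ for every $i$.

Let $\langle\RR_i:i\in\mathrm{Ord}\rangle$ be the full-support iteration that at stage $i$ forces with $\QQ(\aleph_i,\theta_i)$, as computed in $V^{\RR_i}$. Inductively, $\RR_i$ has a dense subset of size less than $\theta_i$, so $\theta_i$ is inaccessible in $V^{\RR_i}$. Stage $i$ makes $\theta_i$ into $\aleph_{i+2}$. The part of the iteration from stage $i$ up to any later stage is $(\aleph_i+1)$-strategically closed in $V^{\RR_i}$. It therefore adds no $\aleph_i$-sequences of ordinals and preserves the cardinals up to $\aleph_{i+1}$.

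We check that $2^\nu=\nu^+$ holds in $V^{\RR_i}$ for all infinite $\nu\le\aleph_i$, as Theorem \ref{local} requires. At successor stages this is part of that theorem. Let $i$ be a limit, and let $\kappa=\sup_{j<i}\theta_j$. This cardinal is singular in $V$ and is the $\aleph_i$ of $V^{\RR_i}$, and GCH holds below it. Every sequence of ordinals of length less than $\kappa$ in $V^{\RR_i}$ lies in some $V^{\RR_j}$ with $j<i$, which is an extension by a forcing of size less than $\kappa$. It follows that $\kappa^+$ is preserved and that $2^\kappa=\kappa^{\cf(\kappa)}=\kappa^+$.

Since the tails are arbitrarily highly strategically closed, the class iteration preserves ZFC by the usual argument (see \cite[Chapter 2]{FriedmanClass}). The final model satisfies GCH and has no new reals.

For each $i$, the models added at stage $i$ still have type $(\aleph_{i+2},\aleph_i)$ in the final model. So $\GT(\aleph_i)$ holds by Lemma \ref{splitexists}. The stages after $i$ add no $\aleph_{i+1}$-sequences of ordinals. Hence they add no $\aleph_{i+1}$-trees and no sequences of fewer than $\aleph_{i+2}$ branches. Thus there is no long $\aleph_{i+1}$-tree, and by Lemma \ref{long} there is no $(\aleph_{i+1},1)$-morass. Finally, every uncountable limit cardinal of the final model is one of the singular cardinals $\kappa$ considered above. So all uncountable regular cardinals have been accounted for.
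\end{proof}

We turn to part (4), which also rests on a symmetry argument. We use Stewart's forcing for adding a Kurepa tree (see \cite{Jech}), in the following form. A condition of $\KK$ is a pair $(t,b)$ such that, for some $\delta<\omega_1$:
\begin{itemize}
\item $t\subseteq{}^{\le\delta}2$ is nonempty, countable and closed under initial segments, and each of its nodes extends to a node of length $\delta$;
\item $b$ maps a countable subset of $\theta$ into the top level of $t$.
\end{itemize}
We let $(t',b')\le(t,b)$ if $t'\cap{}^{\le\delta}2=t$ and, for each $\xi\in\dom(b)$, we have $\xi\in\dom(b')$ and $b(\xi)\subseteq b'(\xi)$. For $A\subseteq\theta$, let $\KK_A$ consist of the conditions with $\dom(b)\subseteq A$. The following is standard.

\begin{fact}
$\KK$ is countably closed, and it is $\aleph_2$-cc under CH. Each $\KK_A$ is a complete suborder, and permutations of $\theta$ act on $\KK$ as automorphisms. The generic tree has countable levels and at least $|\theta|$ branches.
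\end{fact}

\begin{proof}[Proof of Theorem \ref{main}, part (4)]
Assume GCH, let $\theta$ be inaccessible, and let $H\times G$ be generic for $\Col(\omega_1,{<}\theta)\times\KK$. This forcing is countably closed and $\theta$-cc, and has size $\theta$. So in $V[H][G]$ we have GCH, $\theta=\aleph_2$, $(\theta^+)^V=\aleph_3$, and a Kurepa tree.

We first show that $\psi$ has a model of type $(\aleph_3,\aleph_1)$. In $V$, define functions $g_\xi$ on $\theta$ by recursion on $\xi<\theta^+$. Let $g_0$ be identically $0$. For $\xi>0$, choose a surjection $\pi:\theta\to\xi$ and put
\[
g_\xi(i)=\sup\{g_{\pi(j)}(i)+1:j<i\}.
\]
The sequence is $<^*$-increasing, and $g_\xi(i)<(|i|+\aleph_0)^+$ for all $\xi$ and $i$. As $\theta$ is inaccessible, the $g_\xi$ generate a $\theta$-tree. In $V[H][G]$ this is an $\aleph_2$-tree, and Lemma \ref{psi}(1) applies.

Suppose now that $\psi$ has a model of type $(\aleph_2,\aleph_0)$ in $V[H][G]$. Take $S$, $\langle\lhd_\nu:\nu<\omega_1\rangle$ and $\langle f_\xi:\xi<\theta\rangle$ as in Lemma \ref{psi}(2). By the chain condition, there is $\gamma$ with $\omega_1<\gamma<\theta$ such that $S$ and the sequence of orders lie in $V'[G\cap\KK_\gamma]$, where $V'=V[H\restriction\gamma]$. The rest of the collapse is countably closed in $V'[G]$. By Silver's lemma \cite{Silver}, countably closed forcing adds no branch to an $\omega_1$-tree. So every $f_\xi$ lies in $V'[G]$.

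Work in $V'$, where CH holds and $\theta$ is inaccessible, with the forcing $\Col(\omega_1,[\gamma,\theta))\times\KK$. Fix $\KK_\gamma$-names for $S$ and the orders, names $\dot f_\xi$, and a condition forcing all of the above. For each $\xi<\theta$, choose an extension $(h_\xi,k_\xi)$ of this condition that forces $\dot f_\xi=\dot e_\xi$, where $\dot e_\xi$ is a nice $\KK$-name for a subset of $\omega_1\times\omega$. Since $\KK$ is $\aleph_2$-cc, there is $A_\xi\subseteq\theta$ of size $|\gamma|$ such that $\gamma\subseteq A_\xi$, $k_\xi\in\KK_{A_\xi}$, and $\dot e_\xi$ is a $\KK_{A_\xi}$-name.

As $\theta$ is inaccessible, the $\Delta$-system lemma and a counting argument give $\xi<\eta$ such that:
\begin{itemize}
\item $h_\xi$ and $h_\eta$ are compatible;
\item there is an order isomorphism $A_\xi\to A_\eta$ that fixes $A_\xi\cap A_\eta$ pointwise, carries $k_\xi$ to $k_\eta$, and carries $\dot e_\xi$ to $\dot e_\eta$.
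\end{itemize}
Extend this isomorphism to an involution $\pi$ of $\theta$ that is the identity outside $A_\xi\cup A_\eta$. Let $\pi$ act trivially on the collapse. The conditions $k_\xi$ and $k_\eta$ have the same tree. Taking the union of their second coordinates gives a common extension $k$, which $\pi$ fixes.

The condition $(h_\xi\cup h_\eta,k)$ forces that $\dot e_\xi(\nu)\lhd_\nu\dot e_\eta(\nu)$ for all sufficiently large $\nu$. The automorphism $\pi$ fixes this condition and the names of the orders, and it exchanges $\dot e_\xi$ and $\dot e_\eta$. So the same condition forces that $\dot e_\eta(\nu)\lhd_\nu\dot e_\xi(\nu)$ for all sufficiently large $\nu$. This is impossible, since each $\lhd_\nu$ is a strict order.
\end{proof}

\begin{remarks}\label{optimal}~
\begin{enumerate}
\item It is well known that Jensen's construction \cite[Chapter VIII]{Devlin} relativizes to $L[A]$ for $A\subseteq\mu$. Consequently, if $\mu$ is uncountable and regular and there is no $(\mu,1)$-morass, then $\mu^+$ is inaccessible in $L$. So parts (1) and (2) of Theorem \ref{main} are equiconsistencies. By Theorem \ref{jensen}, so is part (4). We make no such claim for part (3).
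\item In the model for part (2), every successor cardinal carries a Kurepa tree, by Theorem \ref{silver}(1), but none of these trees is long. For the same reason there is a Kurepa tree in the model for part (3), so Chang's conjecture fails there although its weak form holds.
\end{enumerate}
\end{remarks}

\begin{openqs}~
\begin{enumerate}
\item Can $(\lambda^{+n},\lambda)\to(\kappa^{+n},\kappa)$ hold for all finite $n$ and all infinite $\kappa,\lambda$ in a model with Kurepa trees but no $(\omega_1,1)$-morass?
\item Does GCH together with $\GT(\aleph_0)$ imply $\square_{\omega_1}$?
\end{enumerate}
\end{openqs}

\end{document}
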